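\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Fano $3$-folds of anti-canonical volume $1/330$]{A short proof of the characterization of Fano threefolds of anti-canonical volume $1/330$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Jiang proved that a $\bQ$-factorial terminal Fano $3$-fold of Picard number $1$ and anti-canonical volume $\frac{1}{330}$ is a hypersurface of degree $66$ in $\bP(1,5,6,22,33)$, and obtained analogous results for $11$ other families. We give a short proof of these results. Comparing the degree of one curve with the indices of the singular points yields a system of parameters of the anti-canonical ring, and the equation can then be read from the Hilbert series. The proof needs neither $\bQ$-factoriality nor the assumption on the Picard number.
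\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$. A \emph{Fano} (resp., \emph{weak Fano}) $3$-fold is a normal projective $3$-fold $X$ such that $-K_X$ is $\bQ$-Cartier and ample (resp., nef and big). We call it terminal or canonical when its singularities are.

By a theorem of J.~A.~Chen and M.~Chen \cite[Theorem~1.1]{CC08}, every terminal weak Fano $3$-fold has $(-K_X)^3\geq \frac1{330}$, and equality forces its Reid basket to be
\begin{equation}\label{eq basket}
B_X=\{(1,2),(2,5),(1,3),(2,11)\}.
\end{equation}
These are the invariants of a general hypersurface $X_{66}\subset\bP(1,5,6,22,33)$, and one wants to know whether there are examples of any other kind. For $\bQ$-factorial terminal Fano $3$-folds with $\rho=1$, C.~Jiang showed that there are none, first assuming non-rationality \cite{Jia21} and then in general \cite[Theorem~1.2]{Jia22}. The aim of this note is to give a simpler proof, which also requires fewer hypotheses.

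\begin{thm}\label{mainthm}
Every terminal Fano $3$-fold $X$ with $(-K_X)^3=\frac1{330}$ is isomorphic to a hypersurface
$$(t^2+F_0(x,y,z,w)=0)\subset\bP(1,5,6,22,33),$$
where $[x:y:z:w:t]$ are the coordinates and $F_0$ is weighted homogeneous of degree $66$.
\end{thm}

As in \cite{Jia22}, we treat together the $12$ families
$$X_{6d}\subset\bP(1,a,b,2d,3d),\qquad d=a+b,$$
of Iano-Fletcher's list \cite[16.6]{IF00}. Table~\ref{tableA} gives the invariants of their general members.

\begin{table}[ht]
\caption{The families $X_{6d}\subset\bP(1,a,b,2d,3d)$}\label{tableA}
\begin{tabular}{|l|l|l|l|}
\hline
No. & $(a,b,d)$ & $-K^3$ & basket\\ \hline
14 & $(1,1,2)$ & $1/2$ & $(1,2)$\\
34 & $(1,2,3)$ & $1/6$ & $3\times(1,2),(1,3)$\\
53 & $(1,3,4)$ & $1/12$ & $2\times(1,3),(1,4)$\\
70 & $(1,4,5)$ & $1/20$ & $(1,2),(1,4),(1,5)$\\
72 & $(2,3,5)$ & $1/30$ & $3\times(1,2),2\times(1,3),(2,5)$\\
82 & $(1,5,6)$ & $1/30$ & $(2,5),(1,6)$\\
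88 & $(1,6,7)$ & $1/42$ & $(1,2),(1,3),(1,7)$\\
89 & $(2,5,7)$ & $1/70$ & $3\times(1,2),(1,5),(3,7)$\\
90 & $(3,4,7)$ & $1/84$ & $(1,2),2\times(1,3),(1,4),(2,7)$\\
92 & $(3,5,8)$ & $1/120$ & $2\times(1,3),(1,5),(3,8)$\\
94 & $(4,5,9)$ & $1/180$ & $(1,2),(1,4),(2,5),(2,9)$\\
95 & $(5,6,11)$ & $1/330$ & $(1,2),(1,3),(2,5),(2,11)$\\ \hline
\end{tabular}
\end{table}

The next statement is \cite[Theorem~1.3]{Jia22}, again without the assumptions that $X$ is $\bQ$-factorial and $\rho(X)=1$.

\begin{thm}\label{mainthm2}
Let $X$ be a terminal Fano $3$-fold whose anti-canonical volume and basket are those in the row $(a,b,d)$ of Table~\ref{tableA}. Then $X$ is isomorphic to a hypersurface
$$(t^2+F_0(x,y,z,w)=0)\subset\bP(1,a,b,2d,3d),$$
where $F_0$ is weighted homogeneous of degree $6d$.
\end{thm}

The proof in \cite{Jia22} studies three rational maps. It shows that $|-bK_X|$ is not composed with a pencil, that $|-2dK_X|$ gives a map of degree $2$, and that $|-3dK_X|$ gives a birational map. For this it relies on the non-pencil theorems of \cite[\S3]{CJ16} and on the criteria for birationality and generic finiteness in \cite[\S5]{CJ16} and in Jiang's thesis.

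We use none of these results. Our starting point is that in each row of the table the volume is $\frac1{abd}$, while every local index divides $abd$ and is at most $d$. It follows that a divisor $E\in|-K_X|$ is prime and that every curve not contained in $E$ has anti-canonical degree at least $\frac1d$. But a curve cut out by members of $|-aK_X|$ and $|-bK_X|$ has degree exactly $\frac1d$. If it is not contained in $E$, it is therefore irreducible and meets $E$ in just one point. This quickly gives sections of degrees $1,a,b,2d$ with no common zero, and the anti-canonical ring, being Cohen--Macaulay, is free of rank $2$ over the ring they generate.

Several ingredients come from earlier work. The comparison of Hilbert series in Lemma~\ref{lem numerical}(2) is the one made in \cite{Jia22}. The intersection number $ab(-K_X)^3=\frac1d$ is used as an upper bound in \cite[Lemma~4.7]{Jia22}, and the possibility of proving base point freeness directly is raised in \cite[\S5]{Jia22}. The integrality of surface degrees used in Lemma~\ref{lem x} is known from \cite{Che11} and \cite[\S4]{CJ16}. Recovering a graded ring from its quotient by a regular sequence is a standard method; see \cite{ABR02}, and see \cite{Pro16} for an argument on Fano $3$-folds of large index which also passes through a curve that is irreducible for degree reasons.

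Section~\ref{sec prelim} recalls standard facts, and Section~\ref{sec proof} proves both theorems. Section~\ref{sec weak}, which is not needed for them, extends the argument to canonical weak Fano $3$-folds.

\section{Riemann--Roch and the anti-canonical ring}\label{sec prelim}

Let $X$ be a terminal weak Fano $3$-fold. Its singularities are isolated, and deforming them locally to quotient points of type $\frac1{r_i}(1,-1,b_i)$ gives the \emph{Reid basket} $B_X=\{(b_i,r_i)\}$. We write $r_P$ for the Cartier index of $K_X$ at a point $P$. It is either $1$ or one of the $r_i$ \cite[\S6]{YPG}. For $m\geq0$, Reid's Riemann--Roch formula \cite[\S10]{YPG} and Kawamata--Viehweg vanishing give
\begin{equation}\label{eq RR}
\begin{split}
h^0(X,-mK_X)={}&\frac{m(m+1)(2m+1)}{12}(-K_X)^3+2m+1\\
&-\sum_i\sum_{j=1}^m\frac{\overline{jb_i}(r_i-\overline{jb_i})}{2r_i},
\end{split}
\end{equation}
where the bar denotes the residue modulo $r_i$.

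\begin{definition}
We say that $X$ is \emph{of type $(a,b,d)$} if $(-K_X)^3$ and $B_X$ are as in the row $(a,b,d)$ of Table~\ref{tableA}.
\end{definition}

\begin{lem}\label{lem numerical}
Let $X$ be a terminal weak Fano $3$-fold of type $(a,b,d)$.
\begin{enumerate}
\item We have $(-K_X)^3=\frac1{abd}$, the divisor $abdK_X$ is Cartier, and $r_P\leq d$ for all $P\in X$.
\item We have
$$\sum_{m\geq0}h^0(X,-mK_X)q^m=\frac{1+q^{3d}}{(1-q)(1-q^a)(1-q^b)(1-q^{2d})}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is read from the table, where each $r_i$ divides $a$, $b$ or $d$. By \eqref{eq RR}, the series in (2) may be computed on a general $X_{6d}$. Its anti-canonical ring is its homogeneous coordinate ring \cite[\S\S6--7]{IF00}, which has generators of degrees $1,a,b,2d,3d$ and one relation of degree $6d$. It remains to note that $(1-q^{6d})/(1-q^{3d})=1+q^{3d}$.
\end{proof}

Now let $X$ be a canonical Fano $3$-fold, and put
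$$A=-K_X,\qquad R=\bigoplus_{m\geq0}R_m,\qquad R_m=H^0(X,mA).$$
Then $R$ is a finitely generated domain of dimension $4$ and $X=\Proj R$. A non-zero $f\in R_m$ has a divisor $D_f\in|mA|$, whose support is the zero locus of $f$ in $\Proj R$. For non-zero homogeneous $f$ and $g$, we have $g\in(f)$ if and only if $D_g\geq D_f$. In particular, $(f)$ is a prime ideal if $D_f$ is a prime divisor. The following fact is well known.

\begin{lem}\label{lem CM}
The ring $R$ is Cohen--Macaulay. Hence if $f_1,\dots,f_4\in R$ are homogeneous of positive degrees and have no common zero on $X$, then they form a regular sequence, and $R$ is a finite free graded module over the polynomial ring $\bC[f_1,\dots,f_4]$.
\end{lem}

\begin{proof}
The section ring $R$ is Cohen--Macaulay if and only if $H^i(X,mA)=0$ for $i=1,2$ and all $m\in\bZ$ \cite[\S2]{Wat81}. For $m\geq0$ this is Kawamata--Viehweg vanishing. The case $m<0$ follows because $H^i(X,mA)$ is dual to $H^{3-i}(X,(-m-1)A)$, by Serre duality for the Cohen--Macaulay sheaf $\OO_X(mA)$ \cite[Corollary~5.25, Theorem~5.71]{KM98}. The second assertion holds because $f_1,\dots,f_4$ is a homogeneous system of parameters.
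\end{proof}

Recall also that dividing a graded ring by a homogeneous non-zero-divisor of degree $m$ multiplies its Hilbert series by $1-q^m$.

\section{Proofs of the main theorems}\label{sec proof}

In this section $X$ is a terminal Fano $3$-fold of type $(a,b,d)$, so the Hilbert series of $R$ is given by Lemma~\ref{lem numerical}(2). We choose elements $x,y,z,w\in R$ of degrees $1,a,b,2d$, one at a time. First fix $0\neq x\in R_1$ and put $E=D_x$.

\begin{lem}\label{lem x}
Every member of $|A|$ is a prime divisor. In particular, $R/(x)$ is a domain.
\end{lem}

\begin{proof}
Write the Cartier divisor $abdA$ as $H_1-H_2$ up to linear equivalence, where $H_1,H_2$ are general very ample divisors. They are smooth surfaces which avoid the singular points of $X$. So for any prime divisor $D$ the number
$$abd\,(A^2\cdot D)=(A|_{H_1}\cdot D|_{H_1})-(A|_{H_2}\cdot D|_{H_2})$$
is an integer, and it is positive since $A$ is ample. Summed over the components of a member of $|A|$, with multiplicities, these positive integers give $abdA^3=1$.
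\end{proof}

\begin{lem}\label{lem y}
A general $y\in R_a$ is not in $(x)$, and $D_y$ is a prime divisor.
\end{lem}

\begin{proof}
The Hilbert series shows that $R/(x)$ is non-zero in degree $a$, so $y\notin(x)$. If $a=1$, apply Lemma~\ref{lem x}. Otherwise $1<a<b$ and $\dim R_a=2$. Then $|aA|$ is the pencil spanned by $aE$ and $D_y$, and it has no fixed component since $E\not\subset D_y$.

Take a resolution $W\to X$ on which the pencil defines a morphism, with Stein factorization $W\to\Gamma\to\bP^1$. Since $h^1(\OO_W)=h^1(\OO_X)=0$, we have $\Gamma\simeq\bP^1$. The divisor $D_y$ is the push-forward of $n$ general fibers of $W\to\Gamma$, where $n=\deg(\Gamma\to\bP^1)$. Hence $2=h^0(X,D_y)\geq h^0(\bP^1,\OO(n))=n+1$. So $n=1$ and $D_y$ is prime.
\end{proof}

Fix such an element $y$. The next lemma is the main step.

\begin{lem}\label{lem z}
There is $z\in R_b$ such that $x,y,z$ have exactly one common zero $P\in X$. Moreover, $r_P=d$.
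\end{lem}

\begin{proof}
The sequence $x,y$ is regular by Lemma~\ref{lem x}, so the Hilbert series shows that there is $z\in R_b\setminus(x,y)$. Choose a point $Q\in D_y\setminus E$. After subtracting a multiple of $x^b$ from $z$, we may assume that $Q\in D_z$.

Since $z\notin(y)$, the $\bQ$-Cartier divisor $D_z$ does not contain the prime divisor $D_y$. So $D_y\cap D_z$ is a union of irreducible curves $C_1,\dots,C_k$, say with $Q\in C_1$. Write $D_y\cdot D_z=\sum m_iC_i$. The $m_i$ are positive integers, since $X$ is smooth at the generic point of every curve, and
\begin{equation}\label{eq degree}
\sum_{i=1}^k m_i(A\cdot C_i)=abA^3=\frac1d.
\end{equation}

The set $E\cap C_1$ is finite because $Q\notin E$, and it is non-empty because $E$ is ample. At each of its points $P$ the effective divisor $r_PE$ is Cartier, so it meets $C_1$ there with multiplicity at least $1$. Therefore
\begin{equation}\label{eq lower}
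(A\cdot C_1)=(E\cdot C_1)\geq\sum_{P\in E\cap C_1}\frac1{r_P}\geq\frac{\#(E\cap C_1)}{d}\geq\frac1d.
\end{equation}
All terms of the sum in \eqref{eq degree} are positive. Hence $k=1$, $m_1=1$, and equality holds throughout \eqref{eq lower}. Thus $E\cap D_y\cap D_z=E\cap C_1$ is a single point, of index $d$.
\end{proof}

\begin{lem}\label{lem w}
There is $w\in R_{2d}$ such that $x,y,z,w$ have no common zero on $X$.
\end{lem}

\begin{proof}
For every $n\gg0$ the sheaf $\OO_X(ndA)$ is globally generated, by Serre's theorem applied to the finitely many sheaves $\OO_X(jA)$ with $0\leq j<abd$. It is invertible at $P$ since $r_P=d$. So there is $s_n\in R_{nd}$ which does not vanish at $P$. By Lemma~\ref{lem CM} the sequence $x,y,z,s_n$ is regular. Thus $s_n$ is a non-zero-divisor in $\overline R=R/(x,y,z)$, and $\overline R$ has Hilbert series
\begin{equation}\label{eq Rbar}
\frac{1+q^{3d}}{1-q^{2d}}=1+q^{2d}+q^{3d}+q^{4d}+\cdots.
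\end{equation}
Take $w\in R_{2d}\setminus(x,y,z)$. Then $ws_n$ is non-zero in $\overline R$, so it spans the one-dimensional space $\overline R_{(n+2)d}$. Hence $s_{n+2}\in(x,y,z,w)$. As $x,y,z$ vanish at $P$ and $s_{n+2}$ does not, $w$ does not vanish at $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
By Lemmas~\ref{lem w} and~\ref{lem CM}, $R$ is a free graded module over the polynomial ring $\bC[x,y,z,w]$, and $R/(x,y,z,w)$ has Hilbert series $1+q^{3d}$. So this module has a basis $1,t$ with $t\in R_{3d}$. Expressing $t^2$ in this basis and completing the square, we may assume that $t^2+F_0=0$ for some $F_0\in\bC[x,y,z,w]$ of degree $6d$. Since $1,t$ is a basis,
$$R\simeq\bC[x,y,z,w,t]/(t^2+F_0),$$
and the theorem follows from $X=\Proj R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By \eqref{eq basket}, a terminal Fano $3$-fold of volume $\frac1{330}$ is of type $(5,6,11)$, so Theorem~\ref{mainthm2} applies.
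\end{proof}

\section{Canonical weak Fano $3$-folds}\label{sec weak}

Canonical weak Fano $3$-folds are considered in \cite[Theorem~4.8]{Jia22} under the hypothesis that $|-bK_X|$ is not composed with a pencil. A small change in the above proof covers them without this hypothesis. We no longer know the index of the point $P$ in advance, so we replace Lemma~\ref{lem w} by showing that the curve $D_y\cap D_z$ is not rational. This use of the genus follows \cite[Lemma~4.7]{Jia22} and \cite[Proposition~5.7]{CJ16}.

\begin{thm}\label{thm weak}
Let $X$ be a canonical weak Fano $3$-fold with a crepant terminalization $Y$ of type $(a,b,d)$. Then the anti-canonical model of $X$ is a hypersurface as in Theorem~\ref{mainthm2}. In particular, this holds with $(a,b,d)=(5,6,11)$ whenever $(-K_X)^3=\frac1{330}$.
\end{thm}

\begin{proof}
By the base point free theorem we may replace $X$ by its anti-canonical model. Then $X$ is a canonical Fano $3$-fold with a crepant birational morphism $\pi\colon Y\to X$. The ring $R$ is Cohen--Macaulay by Lemma~\ref{lem CM}, and its Hilbert series is given by Lemma~\ref{lem numerical} for $Y$. Lemma~\ref{lem x} still holds, because the integrality of $abd(A^2\cdot D)$ can be checked on $Y$, using the strict transform of $D$. Lemma~\ref{lem y} holds with the same proof.

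Let $Q\in X$ be a very general point. Subtracting a multiple of $x^a$ from $y$, we arrange that $Q\in D_y$. This divisor is still prime, by the generality of $Q$. Choose $z$ and $C=C_1\ni Q$ as in the proof of Lemma~\ref{lem z}. In \eqref{eq degree} the $m_i$ are now positive rational numbers, and $m_1$ is an integer since $X$ is smooth at $Q$. The map $\nu\colon N\to X$ from the normalization of $C$ factors through $Y$. As $\pi^*E\in|-K_Y|$ and all indices on $Y$ are at most $d$, every non-zero coefficient of the effective $\bQ$-divisor $\nu^*E\neq0$ is at least $\frac1d$. So \eqref{eq degree} gives
$$D_y\cdot D_z=C,\qquad \nu^*E=\tfrac1dP'$$
for a point $P'\in N$. Thus $P=\nu(P')$ is the only common zero of $x,y,z$. These elements are therefore part of a system of parameters, and by \eqref{eq Rbar} there is $w\in R_{2d}\setminus(x,y,z)$.

The ring $R/(y,z)$ is Cohen--Macaulay and has irreducible spectrum. It is generically reduced, because $m_1=1$ and $R[x^{-1}]=\OO(X\setminus E)[x^{\pm1}]$. Hence it is a domain. Since $w-cx^{2d}\notin(y,z)$ for all $c\in\bC$, the function $w/x^{2d}$ is non-constant on $N$. Its divisor is $\nu^*D_w-2P'$.

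Suppose that $P\in D_w$. Then this function has just one pole, which is simple, so $N\simeq\bP^1$. On a resolution $W\to X$, fixed before choosing $Q$, the strict transform $C_W$ of $C$ is a rational curve through a very general point. Such a curve is free \cite[II.3.11]{Kol96}, so $(-K_W\cdot C_W)\geq2$. But $X$ is canonical, so $(-K_W\cdot C_W)\leq(A\cdot C)=\frac1d$, a contradiction.

Hence $x,y,z,w$ have no common zero, and we conclude as in the proof of Theorem~\ref{mainthm2}. The last assertion follows from \eqref{eq basket} applied to $Y$.
\end{proof}

\begin{thebibliography}{ABR02}

\bibitem[ABR02]{ABR02} S.~Alt{\i}nok, G.~Brown, M.~Reid, \emph{Fano $3$-folds, K3 surfaces and graded rings}, in: Topology and geometry: commemorating SISTAG, Contemp. Math. \textbf{314}, Amer. Math. Soc., 2002, 25--53.

\bibitem[CC08]{CC08} J.~A.~Chen, M.~Chen, \emph{An optimal boundedness on weak $\bQ$-Fano $3$-folds}, Adv. Math. \textbf{219} (2008), 2086--2104.

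\bibitem[Che11]{Che11} M.~Chen, \emph{On anti-pluricanonical systems of $\bQ$-Fano $3$-folds}, Sci. China Math. \textbf{54} (2011), 1547--1560.

\bibitem[CJ16]{CJ16} M.~Chen, C.~Jiang, \emph{On the anti-canonical geometry of $\bQ$-Fano threefolds}, J. Differential Geom. \textbf{104} (2016), 59--109.

\bibitem[IF00]{IF00} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000, 101--173.

\bibitem[Jia21]{Jia21} C.~Jiang, \emph{Characterizing terminal Fano threefolds with the smallest anti-canonical volume}, arXiv:2109.03453.

\bibitem[Jia22]{Jia22} C.~Jiang, \emph{Characterizing terminal Fano threefolds with the smallest anti-canonical volume, II}, arXiv:2207.03832; also in: Higher dimensional algebraic geometry, Cambridge Univ. Press, Chapter~4. Our numbering follows the arXiv version.

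\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Pro16]{Pro16} Yu.~Prokhorov, \emph{$\bQ$-Fano threefolds of index $7$}, arXiv:1603.01706.

\bibitem[Rei87]{YPG} M.~Reid, \emph{Young person's guide to canonical singularities}, in: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part~1, Amer. Math. Soc., 1987, 345--414.

\bibitem[Wat81]{Wat81} K.~Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. \textbf{83} (1981), 203--211.

\end{thebibliography}

\end{document}
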